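\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{remark}
\newtheorem{remark}{Remark}
}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\title[A short proof of time-interior gradient estimates]{A short proof of time-interior gradient estimates for quasilinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Andrews--Clutterbuck estimate on the modulus of continuity for quasilinear parabolic equations follows, in full generality, from a rank-one lower bound on the coefficients, with no coupling matrix and no second derivatives of a distance function.
\end{abstract}

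\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to give a short proof of the main theorem of Andrews and Clutterbuck \cite[Theorem 3]{AC2}.\footnote{Statements are numbered as in the arXiv versions of the papers cited. This one is Theorem 3.1 in the journal version.} The theorem concerns equations
\begin{equation}\label{eq:flow}
u_t=a^{ij}(Du,t)D_iD_ju+b(Du,t),
\end{equation}
with $A=[a^{ij}]$ symmetric and positive semi-definite. It bounds the modulus of continuity of a periodic solution by any non-decreasing supersolution of an equation in one space variable. From this one obtains gradient bounds at positive times which involve the initial data only through their oscillation.

The model example is the mean curvature flow of graphs, where
\[
A(p)=I-\frac{p\otimes p}{1+|p|^2}.
\]
For this flow, Ecker and Huisken \cite{EH} bounded the gradient locally in terms of its initial values, and Evans and Spruck \cite{ES} bounded it in terms of the height. The anisotropic mean curvature flows have $b=0$ and
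\begin{equation}\label{eq:amcf}
a^{ij}(p)=\bigl(\bar m\,\bar F\,D_iD_j\bar F\bigr)(p,-1),\qquad 1\le i,j\le n.
\end{equation}
Here $\bar m$ and $\bar F$ are smooth positive functions on $\RR^{n+1}\setminus\{0\}$, positively homogeneous of degrees zero and one respectively, and $D^2\bar F$ is positive in non-radial directions. Clutterbuck \cite{Cl} obtained interior estimates for these flows under restrictions on $\bar F$. The theorem of \cite{AC2} covers periodic solutions of all of them.

The proof in \cite{AC2} follows Kruzhkov \cite{Kr} and the one-dimensional paper \cite{AC1} in examining a maximum of
\[
u(y,t)-u(x,t)-2\varphi\bigl(|y-x|/2,t\bigr).
\]
Most of its work comes after this point. One computes the $2n\times2n$ Hessian in an adapted frame, introduces a coupling matrix $C$, chooses $C$ to cancel the singular terms $\varphi'/|y-x|$, and checks that $\left[\begin{smallmatrix}A&C\\ C^T&A\end{smallmatrix}\right]\ge0$. Li's proof for viscosity solutions \cite{Li1} has the same steps. The closest argument to ours is in Li's later paper \cite[Lemma 4.1 and Proposition 4.1]{Li2}. It shows that $H=D^2u(y)-D^2u(x)$ is non-positive, bounds $\trace H$ by means of a coupling matrix, and concludes using $A\ge\alpha I$, where $\alpha$ is the coefficient of the one-dimensional equation. That last inequality is stronger than the hypothesis of \cite{AC2}: with the sharp $\alpha$, it fails for the $p$-Laplacian when $p>2$ and $n\ge2$.

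We keep the two-point function and dispense with all four of these steps. The hypothesis of \cite{AC2} says exactly that $A\ge\alpha\,e\otimes e$, where $e$ is the direction of the gradient. Since $H\le0$, the rest of $A$ can be thrown away before anything is computed:
\[
\trace(AH)\le\alpha H(e,e).
\]
What remains is a second derivative along the line through $x$ and $y$. The two motions of $x$ and $y$ that we use are not new. They go back to Ishii and Lions \cite{IL}, and Andrews \cite{An} uses them for isotropic equations, where $A$ is diagonal in a frame containing $e$. Our observation is that the rank-one bound makes them sufficient for every equation covered by \cite{AC2}.

Section \ref{sec:periodic} contains the whole proof of the main theorem, followed by the gradient bound. Section \ref{sec:bvp} treats Neumann and Dirichlet conditions. There we also show that the Dirichlet modulus estimate of \cite{AC2} needs an extra hypothesis. Section \ref{sec:app} specialises to isotropic equations and to \eqref{eq:amcf}, without the analysis of cut loci and Finsler distances in \cite{AC2}. No result from the papers cited is used in the proofs.

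\section{The periodic case}\label{sec:periodic}

A function is \emph{regular} if it is continuous together with two space derivatives and one time derivative. Solutions are taken to be continuous for $0\le t\le T$ and regular for $t>0$, and \emph{periodic} means invariant under a lattice of rank $n$ in $\RR^n$. We call $\psi$ a \emph{modulus of continuity} for $f$ if
\[
|f(y)-f(x)|\le2\psi\bigl(|y-x|/2\bigr)\qquad\text{for all }x\ne y.
\]

The structure condition of \cite{AC2} is that, for $R>0$,
\begin{equation}\label{eq:alpha}
0\le\alpha(R,t)\le R^2\inf_{|p|=R,\ v\cdot p\ne0}\frac{v^TA(p,t)v}{(v\cdot p)^2}.
\end{equation}
(There $\alpha$ is also continuous and strictly positive, which we do not need.) Putting $p=Re$ and clearing the denominator gives
\begin{equation}\label{eq:rankone}
A(Re,t)\ge\alpha(R,t)\,e\otimes e\qquad\text{for }R>0,\ |e|=1.
\end{equation}

A \emph{barrier} is a lower semicontinuous function $\varphi(z,t)\ge0$ on $[0,\infty)\times[0,T]$ which is non-decreasing in $z$, and which for $z,t>0$ is regular and satisfies
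\begin{equation}\label{eq:barrier}
\varphi_t\ge\alpha(\varphi',t)\varphi''.
\end{equation}
If $\varphi'=0$ at some $z>0$, then $\varphi'$ has a minimum there, so $\varphi''=0$. The value of $\alpha(0,t)$ therefore has no effect on \eqref{eq:barrier}. We take it to be zero, so that \eqref{eq:rankone} holds for $R=0$ as well.

\begin{theorem}[Andrews--Clutterbuck]\label{thm:main}
Let $u$ be a periodic solution of \eqref{eq:flow}, let $\alpha$ satisfy \eqref{eq:alpha}, and let $\varphi$ be a barrier. If $\varphi(\cdot,t)$ is a modulus of continuity for $u(\cdot,t)$ when $t=0$, then it is one for all $t\in[0,T]$.
\end{theorem}

\begin{corollary}\label{cor:gradient}
Suppose $\alpha(R,t)\ge\alpha_0(R)$ for $R>P\ge0$, with $\alpha_0$ continuous and positive on $[P,\infty)$. If $u$ is a periodic solution with $\osc u(\cdot,0)\le M$, then wherever $t>0$ and $|Du|>P$,
\begin{equation}\label{eq:gradient}
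\int_P^{|Du(x,t)|}R\,\alpha_0(R)\,dR\le\frac{M^2}{4t}.
\end{equation}
In particular, if $R^2\alpha(R,t)\ge A_0>0$ for $R\ge P>0$, then
\[
|Du(x,t)|\le P\exp\left(\frac{M^2}{4A_0t}\right).
\]
\end{corollary}

The last inequality implies the bound $P\exp(1+M^2/(A_0t))$ of \cite[Corollary 4]{AC2}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the conclusion fails, then for some $\varepsilon>0$ the function
\[
Z(x,y,t)=u(y,t)-u(x,t)-2\varphi\bigl(|y-x|/2,t\bigr)-\varepsilon t
\]
has a positive supremum. Moving $y$ to its lattice translate nearest $x$ does not decrease $Z$, so by periodicity and compactness the supremum is attained, at $(x,y,t)$ say. Necessarily $t>0$ and $x\ne y$. Write $y-x=2se$ with $s>0$ and $|e|=1$. The first derivative test gives
\begin{equation}\label{eq:first}
Du(x)=Du(y)=\varphi'(s)\,e,
\end{equation}
so $A$ and $b$ take the same values at the two points. The functions
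\begin{equation}\label{eq:motions}
v\mapsto u(y+v)-u(x+v),\qquad r\mapsto u(y+re)-u(x-re)-2\varphi(s+r)
\end{equation}
have local maxima at zero. Hence $H=D^2u(y)-D^2u(x)$ satisfies
\begin{equation}\label{eq:second}
H\le0,\qquad H(e,e)\le2\varphi''.
\end{equation}
By \eqref{eq:rankone}, $\trace\bigl((A-\alpha\,e\otimes e)H\bigr)\le0$, where $\alpha=\alpha(\varphi',t)$. Since $Z_t\ge0$, we arrive at the contradiction
\[
\varepsilon+2\varphi_t\le u_t(y)-u_t(x)=\trace(AH)\le\alpha H(e,e)\le2\alpha\varphi''\le2\varphi_t.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:local}
We differentiated $\varphi$ only at a point where $2\varphi<u(y)-u(x)$. So if $\osc u(\cdot,t)\le M$ for all $t$, regularity of $\varphi$ and \eqref{eq:barrier} are needed only near points where $\varphi<M/2$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:gradient}]
The constant barrier $M/2$ shows that $\osc u(\cdot,t)\le M$ for all $t$, and we may assume $M>0$. As in \cite{AC1}, we now compare with a translating solution. Suppose \eqref{eq:gradient} fails at $(x,\tau)$, and put $V=M/(2\tau)$. Then $\int_P^QR\,\alpha_0\,dR=VM/2$ for some $Q$ with $P<Q<|Du(x,\tau)|$. Define $g(z)$ parametrically by
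\begin{equation}\label{eq:translator}
z=\frac1V\int_q^Q\alpha_0(R)\,dR,\qquad g=\frac1V\int_q^QR\,\alpha_0(R)\,dR,\qquad P\le q\le Q.
\end{equation}
Then $g'=q$ and $\alpha_0(g')g''=-V$, and $g$ rises from $g(0)=0$ to $M/2$. Continue $g$ by the constant $M/2$, and set
\[
\varphi(z,t)=g(z)+V(\tau-t),\qquad0\le t\le\tau.
\]
Initially $\varphi\ge M/2$. Where $\varphi<M/2$ we have $\varphi''<0$ and $\varphi_t=\alpha_0(\varphi')\varphi''\ge\alpha(\varphi',t)\varphi''$. By Theorem \ref{thm:main} and Remark \ref{rem:local}, $g$ is a modulus of continuity for $u(\cdot,\tau)$. Thus $|Du(x,\tau)|\le g'(0)=Q$, a contradiction.
\end{proof}

\section{Neumann and Dirichlet problems}\label{sec:bvp}

Now let $\Omega$ be a bounded domain with smooth boundary and inward unit normal $\nu$. Solutions are continuous on $\bar\Omega\times[0,T]$, and are regular and satisfy \eqref{eq:flow} on $\bar\Omega\times(0,T]$. We continue to assume \eqref{eq:alpha}.

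\begin{theorem}\label{thm:neumann}
If $\Omega$ is convex, then Theorem \ref{thm:main} and Corollary \ref{cor:gradient} hold for solutions with $D_\nu u=0$ on $\partial\Omega\times(0,T]$.
\end{theorem}

\begin{proof}
It is enough to check \eqref{eq:first} and \eqref{eq:second} at a positive maximum of $Z$ on $\bar\Omega\times\bar\Omega\times[0,T]$. If $y\in\partial\Omega$, the tangential derivatives of $Z$ in $y$ vanish. The inward derivative is $-\varphi'\,e\cdot\nu(y)$, which is non-negative by convexity, and so vanishes too. The same reasoning applies to $x$, and \eqref{eq:first} follows. The functions \eqref{eq:motions} thus have zero first derivatives, and one-sided variations suffice to test their second derivatives. Taking $r\le0$ gives $H(e,e)\le2\varphi''$.

If $\varphi'=0$, then $\varphi''=0$, and moving one point at a time gives $D^2u(y)\le0\le D^2u(x)$. Suppose $\varphi'>0$. If both points are on $\partial\Omega$, then $e\cdot\nu(y)=0$, so the supporting hyperplane at $y$ contains $x$, and $\nu(x)=\nu(y)$. Wherever the points lie, there is therefore an open half-space of directions $v$ which move both into $\Omega$. We get $H(v,v)\le0$ for these $v$, and hence for all $v$.
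\end{proof}

For the Dirichlet problem, let $d$ be the distance to $\partial\Omega$. Let $\II$ be the second fundamental form of $\partial\Omega$, non-negative when $\Omega$ is convex, and extended to $\RR^n$ by $\II(\nu,\cdot)=0$.

\begin{theorem}\label{thm:dirichlet}
Let $u$ solve \eqref{eq:flow} with $b=0$ and vanish on $\partial\Omega$. Let $\varphi$ be a barrier, concave in $z$, such that
\begin{equation}\label{eq:bdrybarrier}
\varphi_t\ge\alpha(\varphi',t)\varphi''-\varphi'\trace\bigl(A(\pm\varphi'\nu,t)\,\II\bigr)
\end{equation}
for $z,t>0$, for both signs and at every point of $\partial\Omega$. If $|u(\cdot,t)|\le\varphi(d,t)$ and $\varphi(\cdot,t)$ is a modulus of continuity for $u(\cdot,t)$ when $t=0$, then both statements hold for all $t\in[0,T]$.
\end{theorem}

\begin{corollary}\label{cor:dirichlet}
Let $u$ be such a solution, with $|u(\cdot,0)|\le M/2$. Let $\alpha_0$ and $P$ be as in Corollary \ref{cor:gradient}, and suppose that for some $B\ge0$,
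\begin{equation}\label{eq:B}
R\trace\bigl(A(\pm R\nu,t)\,\II\bigr)\ge-B\qquad\text{on $\partial\Omega$, for }R>P.
\end{equation}
Then \eqref{eq:gradient} holds with $BM/2$ added to its right-hand side.
\end{corollary}

On a convex domain \eqref{eq:bdrybarrier} follows from \eqref{eq:barrier}, and we can take $B=0$. If only $\osc u(\cdot,0)\le M$ is known, we replace $M$ by $2M$. When $R^2\alpha\ge A_0$ for $R\ge P>0$, this gives $|Du|\le P\exp(M^2/(A_0t))$, which still implies the bound in \cite{AC2}.

\begin{proof}[Proof of Theorem \ref{thm:dirichlet}]
Suppose that for some $\varepsilon>0$ the function $u-\varphi(d,t)-\varepsilon t$ has a positive maximum, at $(y,t)$. Then $y\in\Omega$ and $t>0$. We use Calabi's device \cite{Ca} of replacing $d$ by a smooth upper bound, as is done for isotropic equations in \cite{LTW}. Put the origin at a boundary point nearest to $y$, with $\nu=e_n$, and write $\partial\Omega$ locally as $x_n=h(x')$. Near $y$, the function $\ell(x)=x_n-h(x')$ is the distance from $x$ to the boundary point $(x',h(x'))$. So $\ell\ge d$, with equality at $y$, and $u-\varphi(\ell,t)$ has a local maximum in space at $y$. There
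\[
Du=\varphi'\nu,\qquad D^2u\le\varphi''\,\nu\otimes\nu-\varphi'\,\II.
\]
Since $\varphi''\le0$ and $\nu^TA\nu\ge\alpha$, we obtain the contradiction
\[
\varepsilon+\varphi_t\le u_t\le\alpha\varphi''-\varphi'\trace(A\,\II)\le\varphi_t.
\]
The same argument applies to $-u$, which solves the equation with coefficients $A(-p,t)$. Hence $|u|\le\varphi(d,t)$.

If $x$ or $y$ is on $\partial\Omega$, this bound and concavity give
\[
|u(y,t)-u(x,t)|\le\varphi(|y-x|,t)\le2\varphi(|y-x|/2,t).
\]
A positive maximum of $Z$ would therefore have $x,y\in\Omega$, and the proof of Theorem \ref{thm:main} excludes this.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dirichlet}]
The constant barrier gives $|u|\le M/2$, so the preceding proof differentiates $\varphi$ only where $\varphi<M/2$. Repeat the proof of Corollary \ref{cor:gradient}, using $V+B$ instead of $V$ in the choice of $Q$ and in \eqref{eq:translator}. The function $\varphi=g+V(\tau-t)$ is concave in $z$ and initially at least $M/2$. Where $\varphi<M/2$ it satisfies $\varphi'>P$ and $\varphi_t=\alpha_0(\varphi')\varphi''+B$, which gives both \eqref{eq:barrier} and \eqref{eq:bdrybarrier}.
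\end{proof}

\begin{remark}
Theorems 8 and 9 of \cite{AC2} are stated without the hypothesis $|u(\cdot,0)|\le\varphi(d,0)$ and without concavity of $\varphi$, although their proofs use both. Both are assumed in \cite[Theorem 1.1]{LTW}. Without the first, the conclusion is false. Consider the solutions of the heat equation
\[
u=e^{-t}\sin x\quad\text{on }(0,\pi),\qquad\varphi(z,t)=\int_0^{z/\sqrt{1+8t}}e^{-2r^2}\,dr.
\]
If $|y-x|=2z$, then $|\sin y-\sin x|\le\sin2z\le2\varphi(z,0)$, because $\cos2r\le e^{-2r^2}$ on $[0,\pi/2]$. However, $u_x(0,1)=e^{-1}>1/3=\varphi'(0,1)$.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Isotropic equations}

Suppose that for $R>0$ and $|e|=1$,
\[
A(Re,t)=\alpha(R,t)\,e\otimes e+\beta(R,t)\,(I-e\otimes e),\qquad\alpha,\beta\ge0.
\]
Then \eqref{eq:rankone} is immediate. Since we allow $\alpha$ to vanish and $\varphi$ to be discontinuous at $(0,0)$, Theorem \ref{thm:main} includes the modulus estimates of \cite[Theorems 1 and 2]{AC2}. Moreover $\trace(A(\pm R\nu,t)\,\II)=\beta\trace\II$. So on a mean-convex domain \eqref{eq:bdrybarrier} follows from \eqref{eq:barrier}, and Corollary \ref{cor:dirichlet} holds with $B=0$.

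\subsection{Anisotropic mean curvature flows}

For completeness we include the ellipticity bound of \cite[Lemma 5]{AC2} and its proof.

\begin{lemma}\label{lem:amcf}
The coefficients \eqref{eq:amcf} satisfy $A(p)\ge\lambda(1+|p|^2)^{-1}I$ for some $\lambda>0$.
\end{lemma}

\begin{proof}
The form $(\bar m\bar FD^2\bar F)(\zeta)$ is homogeneous of degree zero, annihilates $\zeta$, and is positive definite on $\zeta^\perp$. By compactness it is at least $\lambda(I-\zeta\otimes\zeta/|\zeta|^2)$ for some $\lambda>0$. Take $\zeta=(p,-1)$ and evaluate on $(v,0)$ to get
\[
v^TA(p)v\ge\lambda\left(|v|^2-\frac{(p\cdot v)^2}{1+|p|^2}\right)\ge\frac{\lambda|v|^2}{1+|p|^2}.\qedhere
\]
\end{proof}

Taking $\alpha=\alpha_0=\lambda/(1+R^2)$ and $P=0$ in \eqref{eq:gradient} gives the following bound, whose exponent is a quarter of that in \cite[Theorem 6]{AC2}. For the mean curvature flow, $\lambda=1$.

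\begin{theorem}
Let $u$ solve the flow \eqref{eq:amcf}, and be either periodic or a solution of the Neumann problem on a convex domain. If $\osc u(\cdot,0)\le M$, then for $t>0$,
\[
1+|Du(x,t)|^2\le\exp\left(\frac{M^2}{2\lambda t}\right).
\]
\end{theorem}

For the Dirichlet problem, let $W^\pm$ be the restriction of the form $D^2\bar F(\pm\nu,0)$ to the tangent space of $\partial\Omega$. It is positive definite. The eigenvalues of $W^\pm\II$ on this space are the \emph{anisotropic principal curvatures} for the two orientations, and their sum is the \emph{anisotropic mean curvature}. The orientation makes no difference if $\bar F(\cdot,0)$ is even.

\begin{theorem}\label{thm:amcfdirichlet}
Suppose that, for both orientations, $\partial\Omega$ has non-negative anisotropic mean curvature and anisotropic principal curvatures at least $-K$, where $K\ge0$. Let $u$ solve the flow \eqref{eq:amcf}, with $u=0$ on $\partial\Omega$ and $|u(\cdot,0)|\le M/2$. Then for $t>0$,
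\[
1+|Du(x,t)|^2\le C\exp\left(\frac{M^2}{2\lambda t}+CKM\right),
\]
where $C$ depends only on $n$, $\bar F$ and $\bar m$.
\end{theorem}

\begin{proof}
We verify \eqref{eq:B}. Fix a sign, write $W=W^\pm$, and let $W_R$ be the restriction of $D^2\bar F(\pm\nu,-1/R)$ to the tangent space. By smoothness and compactness there is $P\ge1$, depending only on $\bar F$, with
\[
(1-P/R)\,W\le W_R\le(1+P/R)\,W\qquad\text{for }R\ge1.
\]
The curvature assumptions say that $\trace(W\II)\ge0$ and $\II+KW^{-1}\ge0$. So for $R>P$,
\begin{align*}
\trace(W_R\II)&=\trace\bigl(W_R(\II+KW^{-1})\bigr)-K\trace(W_RW^{-1})\\
&\ge(1-P/R)(n-1)K-(1+P/R)(n-1)K\\
&=-2(n-1)PK/R.
\end{align*}
By homogeneity, $\trace(A(\pm R\nu)\,\II)$ is $\trace(W_R\II)$ times the bounded positive factor $(\bar m\bar F)(\pm\nu,-1/R)$. Thus \eqref{eq:B} holds with $B$ a constant multiple of $K$. Corollary \ref{cor:dirichlet} with $\alpha_0=\lambda/(1+R^2)$ now gives
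\[
1+|Du|^2\le(1+P^2)\exp\left(\frac{M^2}{2\lambda t}+\frac{BM}{\lambda}\right).\qedhere
\]
\end{proof}

\begin{remark}
Since $CKM\le M^2/(2\lambda t)+\lambda C^2K^2T/2$, this yields a bound of the form $C'\exp(M^2/(\lambda t))$, as in \cite[Theorem 10]{AC2}. It falls short of the statement printed there in two respects. Our $C'$ depends also on one of $T$ and $M$. We also impose the curvature conditions for both orientations, one for the upper bound on $u$ and one for the lower, whereas \cite{AC2} specifies one orientation and writes out only the upper bound. Neither point concerns Theorem \ref{thm:main}.
\end{remark}

\end{document}
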